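\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title{All-or-nothing subsidies for optimal broadcast trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When selfish users share the cost of the links that connect them to a root, a
minimum spanning tree need not be a Nash equilibrium. An authority can stabilize
the tree by paying for some of its links in full. Augustine, Caragiannis, Fanelli
and Kalaitzis showed that this may cost a fraction $e/(2e-1)\approx 0.6127$ of
the weight of the tree. They asked for a nontrivial upper bound and conjectured
that their lower bound is tight. We answer the question and disprove the
conjecture. A polynomial time algorithm stabilizes any minimum spanning tree with
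at most $15/23\approx 0.6522$ of its weight, and a game with twenty players
requires $41/66\approx 0.6212$. We also show that the conjectured bound holds up
to an additive term, which is negligible when the weight of the non-leaf links
is carried mostly by links with many users.
\end{abstract}

\section{Introduction}

We consider broadcast games. An instance is an undirected graph with edge weights
and a distinguished vertex, the root. Each other vertex hosts a player who
chooses a path to the root. The weight of an edge is divided equally among the
players who use it, and every player wants to pay as little as possible.

The cheapest network serving everybody is a minimum spanning tree $T$. It is easy
to compute, but the players may refuse it: a long path of poorly shared edges can
cost a player more than a private shortcut. An authority that wants $T$ to be
built can remove such incentives with subsidies. Paying for the whole tree
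certainly works, and the question is how much of this expense can be saved.

We study \emph{all-or-nothing} subsidies. Every edge is either financed entirely
by the authority or left entirely to its users, as when each link must be either
public or private. Our subject is the smallest constant $\sigma^*$ such that, in
every broadcast game, every minimum spanning tree $T$ can be made a Nash
equilibrium by financing edges of total weight at most $\sigma^* w(T)$.

\subsection{Related work}

Network design games with equal cost sharing were introduced by Anshelevich et
al.\ \cite{ADKTWR}. In undirected broadcast games the best equilibrium is within
a constant factor of the optimum \cite{BFM}, but this factor is at least $20/11$
\cite{BCFM}. Some intervention is therefore needed to sustain an optimal network.
The interventions studied for these games include subsidies financed by taxes
\cite{BLNO} and Stackelberg strategies, in which some players are controlled
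\cite{FFM}.

The problem treated here is due to Augustine, Caragiannis, Fanelli and Kalaitzis
\cite{ACFK}. When edges may be subsidized partially, they prove that $w(T)/e$
always suffices and that this is tight. For all-or-nothing subsidies they prove
that the minimum cost is NP-hard to approximate within any factor, so a guarantee
relative to $w(T)$ is the natural thing to ask for. They also show that
$\sigma^*\ge e/(2e-1)$. They leave open whether a nontrivial upper bound exists,
and they propose the conjecture that a fraction $e/(2e-1)$ is always enough. We
know of no later progress on either point.

We use two ideas from \cite{ACFK}. The first is their lower bound construction, a
path with a heavy leaf edge and shortcuts to the root. The second comes from their
upper bound for partial subsidies: edge weights are cut into layers, and the most
crowded edges are left to the players. Their algorithm treats each layer
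separately, so it may subsidize only part of an edge. Ours takes one decision per
edge, and the layers appear only in the analysis.

\subsection{Our results}

We prove that
\[
 0.6127\approx\frac{e}{2e-1}\;<\;\frac{41}{66}\;\le\;\sigma^*\;\le\;\frac{15}{23}
 \approx 0.6522 .
\]
Section~\ref{secgame} defines the problem and gives the lower bound, which
refutes the conjecture. Section~\ref{secfeasible} gives a condition on the tree
alone that guarantees an equilibrium, and an algorithm called \texttt{SUBSIDIZE}
that meets it.

Section~\ref{seccost} bounds the cost of this algorithm. In
Subsection~\ref{subsecshared} we obtain the conjectured fraction up to an additive
term. When this term is negligible, the guarantee is best possible for every
value of the share of the weight carried by the leaf edges.
Subsection~\ref{subsecgeneral} gives the bound $15/23$ for all instances. Both
results follow from one inequality, which is proved in Section~\ref{sectech}. We do
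not determine the exact value of $\sigma^*$; see Section~\ref{secconcl}.

\section{The broadcast game and the subsidy problem}\label{secgame}

Let $G=(V,E)$ be a connected undirected graph with a root $r$ and a weight
$w_a\ge0$ on every edge $a$. For $F\subseteq E$ we write $w(F)=\sum_{a\in F}w_a$.
The letter $e$ always denotes the base of the natural logarithm. Each vertex
$u\ne r$ is a player whose strategies are the paths from $u$ to $r$.

Fix a minimum spanning tree $T$, viewed as a set of edges, and let $P_u$ be the
path from $u$ to $r$ in $T$. We identify $T$ with the state in which each player
$u$ chooses $P_u$. A subpath of some $P_u$ is called \emph{ascending}. A tree edge
$f$ is \emph{above} a tree edge $a$, and $a$ is \emph{below} $f$, if $f\neq a$ and
$f$ lies on the tree path from $a$ to $r$. Let $T_a$ consist of $a$ and all edges
below it. Then $n_a=|T_a|$ is the number of players who use $a$. We put
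\[
 L=\{a\in T: n_a=1\},\qquad I=\{a\in T:n_a\ge2\},
\]
and call these the \emph{leaf edges} and the \emph{inner edges}.

A \emph{solution} is a set $S$ of subsidized edges, and its cost is $w(S)$. Edges
of $S$ are free for the players, and every other edge is paid in equal parts by
its users. The solution is \emph{feasible} if $T$ is a Nash equilibrium, that is,
if no player can strictly lower her payment by changing her own path. Subsidizing
an edge outside $T$ only makes deviations cheaper, so we assume $S\subseteq T$.
The edges of $U=T\setminus S$ are said to be \emph{private}.

The next instance modifies the path of \cite{ACFK} by giving intermediate weights
to the two edges next to the leaf edge. Leaving one of them private forces the
authority to buy more weight elsewhere than it saves.

\begin{theorem}\label{theolower}
There is a broadcast game with $20$ players and a unique minimum spanning tree
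$T$ in which every feasible solution costs at least $\frac{41}{66}\,w(T)$.
\end{theorem}

\begin{proof}
The vertices are $v_1,\dots,v_{20}$ and $v_{21}=r$. The tree $T$ is the path with
edges $a_i=v_iv_{i+1}$, $1\le i\le20$, of weights
\[
 w_1=12,\qquad w_2=1.53,\qquad w_3=1.15,\qquad w_4=\dots=w_{20}=1 .
\]
Thus $w(T)=31.68$, and $a_i$ has $i$ users. For $i=1,2,3,4$ we add an edge $v_ir$
of weight $w_i+0.001$. It is strictly heavier than every edge of $P_{v_i}$, so $T$
is the unique minimum spanning tree.

Let $U$ be the set of private edges of a feasible solution. Player $v_i$ does not
prefer the edge $v_ir$, hence
\begin{equation}\label{eqlower}
 \sum_{j\ge i,\ a_j\in U}\frac{w_j}{j}\;\le\; w_i+0.001
 \qquad (i=1,2,3,4).
\end{equation}
We claim that $w(U)\le12$. If $a_1\in U$, then (\ref{eqlower}) with $i=1$ gives
$U=\{a_1\}$, because any further edge would contribute at least $1/20$. So assume
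that $a_1\notin U$.

Let $k$ be the number of private edges among $a_4,\dots,a_{20}$, and let $x$ be
the sum of $1/j$ over these edges $a_j$. Then $x\ge h_k$, where
$h_k=\sum_{j=21-k}^{20}1/j$. A direct computation gives
\[
 h_{10}>0.668,\qquad h_{11}>0.768,\qquad h_{13}>1.004 .
\]
There are four cases.
\begin{itemize}
\item Neither $a_2$ nor $a_3$ is private. Taking $i=4$ gives $x\le1.001$, so
$w(U)=k\le12$.
\item Only $a_3$ is private. Taking $i=3$ gives $x\le1.151-1.15/3<0.768$. Hence
$k\le10$ and $w(U)\le11.15$.
\item Only $a_2$ is private. Taking $i=2$ gives $x\le1.531-1.53/2=0.766$. Hence
$k\le10$ and $w(U)\le11.53$.
\item Both are private. Taking $i=2$ gives $x\le0.766-1.15/3<0.668$. Hence
$k\le9$ and $w(U)\le11.68$.
\end{itemize}
This proves the claim. The solution costs at least
$31.68-12=19.68=\frac{41}{66}\,w(T)$.
\end{proof}

Copies of this instance glued at the root give the same fraction with arbitrarily
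many players.

\section{Feasible solutions}\label{secfeasible}

We first replace the equilibrium constraints by a condition that does not involve
the edges outside $T$.

\begin{definition}
A set $U\subseteq T$ is \emph{safe} if every nonempty ascending path $Q$ satisfies
\[
 \sum_{a\in Q\cap U}\frac{w_a}{n_a}\;\le\;\max_{a\in Q}w_a .
\]
\end{definition}

\begin{lemma}\label{lemsafe}
If $U$ is safe, then $T\setminus U$ is feasible.
\end{lemma}

\begin{proof}
Fix a player $u$. For a vertex $v$, let $\hat v$ be the first vertex of $P_u$ met
on the tree path from $v$ to $r$, and put
\[
 \pi(v)=\sum_{a\in P_{\hat v}\cap U}\frac{w_a}{n_a},
\]
where $P_r$ is empty. Then $\pi(r)=0$, and $\pi(u)$ is the payment of $u$ in the
state $T$. We show that, if $u$ deviates, she pays at least $|\pi(x)-\pi(y)|$ for
each edge $xy$ of her new path.

This is trivial if $\hat x=\hat y$, which covers all edges of $T\setminus P_u$. If
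$xy\in P_u$, its number of users does not change, and $u$ pays exactly
$|\pi(x)-\pi(y)|$ for it. Finally, let $xy\notin T$ and $\hat x\ne\hat y$. The
subpath $Q$ of $P_u$ between $\hat x$ and $\hat y$ is part of the tree path from
$x$ to $y$. Since $U$ is safe and $T$ is a minimum spanning tree,
\[
 |\pi(x)-\pi(y)|=\sum_{a\in Q\cap U}\frac{w_a}{n_a}\le\max_{a\in Q}w_a\le w_{xy}.
\]
Player $u$ is the only user of $xy$, so she pays $w_{xy}$ for it.

Summing along the new path, $u$ pays at least $\pi(u)-\pi(r)=\pi(u)$.
\end{proof}

Algorithm \texttt{SUBSIDIZE} builds a set $U\subseteq I$, initially empty, and then
chooses between two solutions.

\begin{enumerate}
\item Examine the inner edges in nonincreasing order of $n_a$. Add the current
edge $a$ to $U$ if $w_a>0$ and
\begin{equation}\label{eqrule}
 \sum_{f\in U\text{ above }a}\frac{\min\{w_f,w_a\}}{n_f}
 \;\le\;\Bigl(1-\frac1{n_a}\Bigr)w_a .
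\end{equation}
Otherwise $a$ is \emph{rejected}.
\item Let $R=I\setminus U$ be the set of rejected edges. Return the lighter of the
sets $I$ and $L\cup R$.
\end{enumerate}

All edges above $a$ are examined before $a$, so the sum in (\ref{eqrule}) does not
change afterwards. The algorithm uses $O(|V|^2)$ arithmetic operations, on numbers
of polynomial size when the weights are rational. From now on $U$ and $R$ denote
the sets that it computes.

\begin{lemma}\label{lemfeasible}
Both $I$ and $L\cup R$ are feasible.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemsafe} it is enough to show that $L$ and $U$ are safe. An ascending
path contains at most one leaf edge, so $L$ is safe.

Let $Q$ be an ascending path that meets $U$. Let $a$ be the lowest edge of
$Q\cap U$, and let $W=\max_{f\in Q}w_f$. For $f\in Q$ we have
$w_f\le (W/w_a)\min\{w_f,w_a\}$, because $W\ge w_a>0$ and $W\ge w_f$. Every edge of
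$Q\cap U$ other than $a$ is above $a$, so (\ref{eqrule}) gives
\[
 \sum_{f\in Q\cap U}\frac{w_f}{n_f}
 \le\frac{w_a}{n_a}+\frac{W}{w_a}\Bigl(1-\frac1{n_a}\Bigr)w_a\le W .
\]
Hence $U$ is safe.
\end{proof}

\section{The cost of the subsidies}\label{seccost}

We have to show that the rejected edges are not too heavy compared with $U$. The
rejection of an edge with few users says less than that of a crowded edge. To
compensate, we allow the edges to count with different masses.

\begin{definition}
A vector $m\in\mathbb R_{\ge0}^{T}$ of masses is \emph{admissible} if every
$f\in U$ satisfies $m_f=1$ and $m(T_f)\le n_f$, where $m(F)=\sum_{a\in F}m_a$.
\end{definition}

\begin{theorem}\label{theocharge}
If $m$ is admissible, then
\[
 \sum_{a\in R}m_a\bigl(e^{1-1/n_a}-1\bigr)\,w_a\;\le\; w(U).
\]
\end{theorem}

We postpone the proof to Section~\ref{sectech} and first apply the theorem with
two choices of masses.

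\subsection{Widely shared inner edges}\label{subsecshared}

Put
\[
 \delta(T)=\sum_{a\in I}\frac{w_a}{n_a}.
\]
For any $K\ge 1$, this is at most $w(T)/K$ plus half the weight of the inner edges
with fewer than $K$ users. The leaf edges do not contribute to it.

\begin{theorem}\label{theoshared}
The solution returned by \texttt{SUBSIDIZE} costs at most
\[
 \min\Bigl\{w(I),\ w(L)+\frac{w(I)}{e}+\delta(T)\Bigr\}
 \;\le\;\frac{e}{2e-1}\bigl(w(T)+\delta(T)\bigr).
\]
\end{theorem}

\begin{proof}
The vector with all masses equal to $1$ is admissible. Since
$e^{1-1/n}\ge e-e/n$, Theorem~\ref{theocharge} gives
\[
 (e-1)\,w(R)-e\,\delta(T)\le w(U)=w(I)-w(R).
\]
Thus $w(R)\le w(I)/e+\delta(T)$, which gives the first bound. For the second,
average the two terms of the minimum with coefficients $(e-1)/(2e-1)$ and
$e/(2e-1)$.
\end{proof}

When $\delta(T)$ is negligible, the first bound cannot be improved, whatever the
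weight of the leaf edges. This follows from the construction of \cite{ACFK} with
the weight of the leaf edge taken as a parameter.

\begin{proposition}\label{proptight}
For every $\lambda\in(0,1)$ there is a sequence of instances with
$w(L)=\lambda w(T)$ and $\delta(T)=o(w(T))$ in which every feasible solution costs
at least
\[
 \Bigl(\min\Bigl\{1-\lambda,\ \lambda+\frac{1-\lambda}{e}\Bigr\}-o(1)\Bigr)w(T).
\]
\end{proposition}

\begin{proof}
Let $T$ be a path $v_1,\dots,v_{p+2}=r$. Its $p$ inner edges have weight $1$, and
its leaf edge $v_1v_2$ has weight $z=\lambda p/(1-\lambda)$. We take $p\ge2$ large
enough that $z\ge1$. Add an edge $v_1r$ of weight $z$ and an edge $v_2r$ of weight
$1$. Then $T$ is a minimum spanning tree, $w(T)=p/(1-\lambda)$, and
$\delta(T)\le\ln(p+1)$.

If the leaf edge is private, then $v_1$ deviates unless all inner edges are
subsidized, at cost $p=(1-\lambda)w(T)$. Otherwise let $s$ inner edges be
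subsidized. Player $v_2$ pays at least
\[
 \sum_{j=s+2}^{p+1}\frac1j\ge\ln\frac{p+2}{s+2},
\]
and this must be at most $1$. Hence $s\ge p/e-2$, and the cost is at least
$z+p/e-2$. Letting $p$ grow gives the result.
\end{proof}

\subsection{General instances}\label{subsecgeneral}

In general $\delta(T)$ can be a constant fraction of $w(T)$. The leaf edges do not
occur in the sum of Theorem~\ref{theocharge}, so we can move their masses to the
rejected edges with two, three or four users.

\begin{theorem}\label{theoinner}
In every instance, $w(R)\le\frac7{15}\,w(I)$.
\end{theorem}

\begin{proof}
Define
\[
 m_a=\begin{cases}
 0 & \text{if } a\in L,\\
 1.765 & \text{if } a\in R \text{ and } n_a=2,\\
 1.21 & \text{if } a\in R \text{ and } n_a=3,\\
 1.025 & \text{if } a\in R \text{ and } n_a=4,\\
 1 & \text{otherwise.}
 \end{cases}
\]
We check that $m$ is admissible. Let $f\in U$, and let $p$ be the number of leaf
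edges in $T_f$. If two distinct edges $a,b$ have $n_a=n_b$, then neither is above
the other, so $T_a$ and $T_b$ are disjoint. Each of these sets contains a leaf
edge. Therefore, for every $j$, at most $p$ edges of $T_f$ have exactly $j$ users,
and
\[
 m(T_f)\le n_f-p+(0.765+0.21+0.025)\,p=n_f .
\]

Next, every $a\in R$ satisfies $m_a(e^{1-1/n_a}-1)>1.143>8/7$, as the following
table shows. Its last two rows are lower bounds.
\[
\begin{array}{c|cccc}
 n_a & 2 & 3 & 4 & \ge5\\ \hline
 m_a & 1.765 & 1.21 & 1.025 & 1\\
 e^{1-1/n_a}-1 & 0.648 & 0.947 & 1.116 & 1.22\\
 \text{product} & 1.1437 & 1.1458 & 1.1439 & 1.22
\end{array}
\]
By Theorem~\ref{theocharge}, $\frac87\,w(R)\le w(U)=w(I)-w(R)$.
\end{proof}

\begin{corollary}\label{cormain}
For every broadcast game and every minimum spanning tree $T$, \texttt{SUBSIDIZE}
returns in polynomial time a feasible solution of cost at most
$\frac{15}{23}\,w(T)$.
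\end{corollary}

\begin{proof}
The solution is feasible by Lemma~\ref{lemfeasible}. By Theorem~\ref{theoinner},
\[
 \min\{w(I),\,w(L\cup R)\}
 \le\frac8{23}\,w(I)+\frac{15}{23}\Bigl(w(L)+\frac7{15}\,w(I)\Bigr)
 =\frac{15}{23}\,w(T). \qedhere
\]
\end{proof}

\section{A proof of Theorem \ref{theocharge}}\label{sectech}

We begin with a counting inequality in which the weights play no role. It is then
applied to each layer of weights, and the layers are combined by convexity. For
$M\subseteq U$ and $a\in T$, define the \emph{load} above $a$ by
\[
 \ell_M(a)=\sum_{f\in M\text{ above }a}\frac1{n_f}.
\]

\begin{lemma}\label{lemcount}
If $m$ is admissible and $M\subseteq U$, then
\[
 \sum_{a\in T\setminus M}m_a\bigl(e^{\ell_M(a)}-1\bigr)\le|M| .
\]
\end{lemma}

\begin{proof}
For $g\in T$ put
\[
 Z_g=\sum_{a\in T_g\setminus M}m_a\,e^{\ell_M(a)-\ell_M(g)} .
\]
We prove $Z_g\le m(T_g)$ by induction on $n_g$. Let $C$ be the set of edges
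immediately below $g$, which is empty for a leaf edge. The sets $T_c$, $c\in C$,
partition $T_g\setminus\{g\}$. The induction hypothesis therefore gives
\[
 \sum_{c\in C}Z_c\le m(T_g)-m_g .
\]
\begin{itemize}
\item Suppose that $g\notin M$. Then $\ell_M(c)=\ell_M(g)$ for $c\in C$, so
$Z_g=m_g+\sum_{c\in C}Z_c\le m(T_g)$.
\item Suppose that $g\in M$. Then $\ell_M(c)=\ell_M(g)+1/n_g$ for $c\in C$.
Admissibility gives $m_g=1\ge m(T_g)/n_g$. Hence
\[
 Z_g=e^{1/n_g}\sum_{c\in C}Z_c
 \le e^{1/n_g}\Bigl(1-\frac1{n_g}\Bigr)m(T_g)\le m(T_g).
\]
\end{itemize}
Now sum over the tree edges $g$ incident with $r$, for which $\ell_M(g)=0$. We get
\[
 \sum_{a\in T\setminus M}m_a\,e^{\ell_M(a)}\le m(T)
 =|M|+\sum_{a\in T\setminus M}m_a . \qedhere
\]
\end{proof}

We can now prove the theorem, which we recall.

\medskip
\noindent\textbf{Theorem \ref{theocharge}.}
\emph{If $m$ is admissible, then
$\sum_{a\in R}m_a(e^{1-1/n_a}-1)\,w_a\le w(U)$.}

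\begin{proof}
For $t\ge0$ let $M_t=\{f\in U:w_f>t\}$, and write $\ell_t$ for $\ell_{M_t}$. The set
$R$ is disjoint from every $M_t$, and all terms of the sum in Lemma~\ref{lemcount}
are nonnegative. Integrating that lemma over $t$ gives
\begin{equation}\label{eqlayers}
 \sum_{a\in R}m_a\int_0^{w_a}\bigl(e^{\ell_t(a)}-1\bigr)\,dt
 \;\le\;\int_0^\infty|M_t|\,dt\;=\;w(U).
\end{equation}

Edges of weight zero contribute nothing, so let $a\in R$ with $w_a>0$. This edge
was rejected because (\ref{eqrule}) failed. Thus
\[
 \frac1{w_a}\int_0^{w_a}\ell_t(a)\,dt
 =\frac1{w_a}\sum_{f\in U\text{ above }a}\frac{\min\{w_f,w_a\}}{n_f}
 >1-\frac1{n_a}.
\]
The exponential function is convex and increasing, so Jensen's inequality yields
\[
 \int_0^{w_a}\bigl(e^{\ell_t(a)}-1\bigr)\,dt\ge\bigl(e^{1-1/n_a}-1\bigr)w_a .
\]
Substituting this in (\ref{eqlayers}) completes the proof.
\end{proof}

\section{Conclusion}\label{secconcl}

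An authority that can only finance whole edges can always stabilize a minimum
spanning tree while leaving more than a third of its weight to the players. The
algorithm reads only the tree and its weights. The same subsidies therefore work
in every graph in which that tree is a minimum spanning tree.

The fraction $e/(2e-1)$ is not sufficient in general. By Theorem~\ref{theoshared}
and Proposition~\ref{proptight}, it is the right constant in the limit where
$\delta(T)/w(T)$ tends to zero. If the weight of the leaf edges is negligible too,
the fraction drops to $1/e$, the value for partial subsidies.

The exact value of $\sigma^*$ remains open, in an interval of length less than
$0.031$. Theorem~\ref{theoshared} shows where to look for it: any excess over
$e/(2e-1)$ is due to inner edges with few users. It would also be interesting to
obtain all-or-nothing bounds for multicast games, in which only some vertices host
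players.

\end{document}
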